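\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ptl}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dlt}{\delta}
\newcommand{\lmd}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\ves}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\psp}{\vspace{0.4cm}}
\begin{document}

\begin{center}{\LARGE \bf Short Proofs for Quadratic\\[2mm]
Conformal Superalgebras}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\psp

\begin{center}{\Large \bf Abstract}\end{center}

{\small We give a short proof that quadratic conformal superalgebras are
equivalent to super Gel'fand-Dorfman bialgebras. In suitable variables, the
conformal Jacobi identity has four coefficients up to cyclic symmetry, and they
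are the four axioms of the bialgebra. A translation of the same variables yields
short proofs of Xu's classifications of Lie algebras over simple Novikov
algebras. We also reprove his classification of Novikov products on Lie algebras
of Witt type, by an argument that includes the case he left open.}

\section{Introduction}

Conformal superalgebras were introduced by Kac [K] to describe the singular part
of operator product expansions. The quadratic ones are those whose structure
polynomials have degree at most one. Gel'fand and Dorfman [GD] stated, in the
language of Hamiltonian operators, that they correspond to compatible pairs of a
Lie bracket and a Novikov product. Xu [X1] proved this correspondence in the
super case and classified the pairs attached to a family of simple Novikov
algebras. Our aim is to simplify the proofs of the correspondence and of all five
classification theorems in [X1]. We begin with the definitions.

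The ground field is $\C$, and $\N=\{0,1,2,\dots\}$. All operations are bilinear
and respect the $\Z_2$-grading when there is one. In formulas containing signs,
$u,v,w$ are homogeneous of parities $i,j,l$, respectively.

A {\it conformal superalgebra} is a $\Z_2$-graded $\C[\ptl]$-module $R$ with a
bracket $R\times R\to R[\lmd]$ such that
$$[\ptl u\,_\lmd\, v]=-\lmd[u_\lmd v],\qquad
[u_\lmd\, \ptl v]=(\ptl+\lmd)[u_\lmd v],\eqno(1.1)$$
$$[u_\lmd v]=-(-1)^{ij}[v_{-\lmd-\ptl}\,u],\eqno(1.2)$$
$$[u_\lmd[v_\mu w]]-(-1)^{ij}[v_\mu[u_\lmd w]]=[[u_\lmd v]_{\lmd+\mu}w].
\eqno(1.3)$$
The same notion is written in [X1] with a generating function $Y^+$; the
dictionary is $[u_\lmd v]=\mbox{Res}_\zeta\, e^{\lmd\zeta}Y^+(u,\zeta)v$. The
superalgebra is {\it quadratic} if $R=\C[\ptl]\otimes V$ for a graded subspace
$V$ and $[u_\lmd v]\in V+\ptl V+\lmd V$ for $u,v\in V$.

A {\it super Gel'fand-Dorfman bialgebra} is a graded space $V$ with operations
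$[\cdot,\cdot]$ and $\circ$ such that $[u,v]=-(-1)^{ij}[v,u]$ and the following
four expressions vanish identically:
$$[[u,v],w]-(-1)^{jl}[[u,w],v]-[u,[v,w]],\eqno(1.4)$$
$$[u\circ v,w]+[u,v]\circ w-(-1)^{jl}\big([u\circ w,v]+[u,w]\circ v\big)
-u\circ[v,w],\eqno(1.5)$$
$$(u\circ v)\circ w-(-1)^{jl}(u\circ w)\circ v,\eqno(1.6)$$
$$(u\circ v)\circ w-u\circ(v\circ w)
-(-1)^{ij}\big((v\circ u)\circ w-v\circ(u\circ w)\big).\eqno(1.7)$$
Thus $[\cdot,\cdot]$ is a Lie superbracket by (1.4), $\circ$ is a {\it Novikov}
superproduct by (1.6) and (1.7), and (1.5) is their compatibility. Following
[X1], we then say that $[\cdot,\cdot]$ is a {\it Lie bracket over} $(V,\circ)$.

The proof of the correspondence in [X1, Theorem 2.2] expands the Jacobi identity
in full, obtains ten equations, and shows that six of them are redundant. The
generalizations by Hong [H] and by Zhou and Hong [ZH] also compare ten
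coefficients and then reduce the resulting system. Our proof needs no such
reduction. We attach one variable to each argument of the bracket, so that the
Jacobi identity becomes cyclically symmetric. Then only the coefficients of
$1,x,x^2,xy$ matter, and these are (1.4)--(1.7) exactly as written. The choice of
variables is borrowed from the theory of pseudoalgebras [BDK]. The formula (2.4)
that results has the same shape as the loop algebra bracket in [BN] and
[X2, (1.18)].

The classifications concern the following algebras. Let $\Delta$ be an additive
subgroup of $\C$ and let $\G$ be $\{0\}$ or $\N$. Denote by $\A=\A_{\Delta,\G}$
the commutative associative algebra of functions of $t$ with basis
$$e_{\al,m}=t^m\exp(\al t)\qquad\mbox{for}\;\;\al\in\Delta,\;m\in\G.\eqno(1.8)$$
We write $e_\al=e_{\al,0}$ and $d(u)=u'=du/dt$. For $\xi\in\A$, set
$$u\diamond_\xi v=uv'+\xi uv.\eqno(1.9)$$
This is a Novikov product (cf. [X3]). Indeed, with $D=d+\xi$, we have
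$(u\diamond_\xi v)\diamond_\xi w=uD(v)D(w)$, and the associator of $u,v,w$ is
$-uvD(w)'$. For every $\xi$, the commutator of $\diamond_\xi$ is $uv'-u'v$.

For a constant $\xi=b$, the Lie brackets over $(\A,\diamond_b)$ are determined in
[X1] when $b\notin\Delta$ (Theorems 4.2 and 5.1) and when $\G=\{0\}$,
$b\in\Delta$ (Theorems 4.1 and 4.3). Special cases go back to Osborn and Zelmanov
[OZ]. We retain Xu's use of the generalized eigenspaces of $d+b$. His recursions
for structure constants, his determinant evaluation, and his verification of the
Jacobi identity for $b\neq0$ are replaced by one observation: a derivation can be
added to the variables in the Jacobi identity. The case $\G=\N$, $b\in\Delta$ is
not classified in [X1], and we do not classify it either. The constructions in
Section 3 of [X1] are not used here, and we do not revisit them in general.

Xu also asked whether the $\diamond_\xi$ are the only Novikov products on $\A$
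with commutator $uv'-u'v$, and proved that they are when $\G=\{0\}$
[X1, Theorem 6.2]. We prove this for both choices of $\G$; we know of no earlier
answer for $\G=\N$. The argument uses Filippov's $\frac12$-derivations [F], in the
way that Ferreira, Kaygorodov and Lopatkin [FKL] use them to find transposed
Poisson structures.

Section 2 proves the correspondence. Section 3 constructs new brackets from
derivations. Sections 4, 5 and 6 contain the classifications.

\section{Equivalence}

In this section, $V$ is a $\Z_2$-graded space and $R=\C[\ptl]\otimes V$.
\psp

{\bf Theorem 2.1}. {\it The formula
$$[v_\lmd u]=[u,v]+(\ptl+\lmd)(u\circ v)+(-1)^{ij}\lmd\,(v\circ u)
\qquad\mbox{for}\;\;u,v\in V\eqno(2.1)$$
gives a bijection between the super Gel'fand-Dorfman bialgebra structures on $V$
and the quadratic conformal superalgebra structures on $R$ with generating
space $V$.}
\psp

{\it Proof}. Since $R$ is free, any even bilinear map $V\times V\to R[\lmd]$ has
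a unique extension to $R$ satisfying (1.1). Replacing an argument by its image
under $\ptl$ multiplies all terms of (1.2), or of (1.3), by a common factor. So
these two axioms need only be imposed on $V$.

Put $x=\ptl+\lmd$ and $y=-\lmd$. Then $R[\lmd]=V[x,y]$, and we write
$\la u,v\ra_{x,y}=[v_\lmd u]$ for $u,v\in V$. The substitution
$\lmd\mapsto-\lmd-\ptl$ interchanges $x$ and $y$, so (1.2) reads
$$\la u,v\ra_{x,y}=-(-1)^{ij}\la v,u\ra_{y,x}.\eqno(2.2)$$
Next write (1.3) for the triple $(w,v,u)$, with $\lmd=-z$, $\mu=-y$ and
$\ptl=x+y+z$. By (1.1), the $\ptl$ produced by the inner bracket becomes $x+y$,
$x+z$ and $y+z$ in the three terms, respectively. Hence (1.3) is the vanishing of
$$J=\la\la u,v\ra_{x,y},w\ra_{x+y,z}
-(-1)^{jl}\la\la u,w\ra_{x,z},v\ra_{x+z,y}
-\la u,\la v,w\ra_{y,z}\ra_{x,y+z},\eqno(2.3)$$
where the outer brackets are extended bilinearly over $\C[x,y,z]$.

The bracket is quadratic when $\la u,v\ra_{x,y}$ has degree at most one. Such a
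bracket satisfies (2.2) if and only if it has the form
$$\la u,v\ra_{x,y}=[u,v]+x\,u\circ v-(-1)^{ij}y\,v\circ u\eqno(2.4)$$
with $[u,v]=-(-1)^{ij}[v,u]$. The two operations are uniquely determined, and
(2.4) is (2.1). It remains to decide when $J=0$.

By (2.2), $(-1)^{il}J$ is the sum of
$(-1)^{il}\la\la u,v\ra_{x,y},w\ra_{x+y,z}$ over the cyclic permutations of
$(u,i,x)$, $(v,j,y)$, $(w,l,z)$. So these permutations change $J$ only by a sign.
Moreover, $J$ has degree at most two, and each monomial of degree at most two is
a cyclic image of one of $1,\,x,\,x^2,\,xy$. Therefore $J$ vanishes for all
$u,v,w$ if and only if these four coefficients do.

To find them we may set $z=0$. With $p=\la u,v\ra_{x,y}$,
$q=[u,w]+x\,u\circ w$ and $r=[v,w]+y\,v\circ w$, formula (2.4) gives
\begin{align*}
J|_{z=0}={}&[p,w]+(x+y)\,p\circ w\\
&-(-1)^{jl}\big([q,v]+x\,q\circ v\big)+(-1)^{ij}y\,v\circ q\\
&-[u,r]-x\,u\circ r+(-1)^{i(j+l)}y\,r\circ u.\tag{2.5}
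\end{align*}
The coefficients of $1,\,x,\,x^2,\,xy$ in (2.5) are (1.4), (1.5), (1.6), (1.7),
in this order. $\qquad\Box$

\section{Constructions}

From now on all spaces are purely even. For a linear operator $\dlt$ on a space
with operations $[\cdot,\cdot]$ and $\circ$, define
$$[u,v]^\dlt=[u,v]+\dlt(u)\circ v-\dlt(v)\circ u.\eqno(3.1)$$
Clearly $([\cdot,\cdot]^\dlt)^{-\dlt}=[\cdot,\cdot]$.
\psp

{\bf Theorem 3.1}. {\it Let $[\cdot,\cdot]$ be a Lie bracket over a Novikov
algebra $(V,\circ)$, and let $\dlt$ be a derivation of both operations. Then
$[\cdot,\cdot]^\dlt$ is a Lie bracket over $(V,\circ)$, and $\dlt$ is a
derivation of it.}
\psp

{\it Proof}. The last assertion is immediate from (3.1). Regard (2.3) and (2.4)
as polynomials whose coefficients are multilinear maps on $V$. Let $\dlt_k$ act
on such maps by applying $\dlt$ to the $k$th argument; these operators commute.
Passing from $[\cdot,\cdot]$ to $[\cdot,\cdot]^\dlt$ in (2.4) amounts to
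substituting $x+\dlt_1,\;y+\dlt_2$ for $x,y$. By the Leibniz rule, applying
$\dlt$ to an inner bracket in (2.3) is the same as applying the sum of the
$\dlt_k$ belonging to its two arguments. Hence the new polynomial (2.3) is
$J(x+\dlt_1,\,y+\dlt_2,\,z+\dlt_3)$. It vanishes because $J$ does, and
Theorem 2.1 applies. $\qquad\Box$
\psp

Starting from the zero bracket, one recovers the second family in
[X1, Theorem 3.5]. For us the point of the construction is that it can make a
given element central.
\psp

{\bf Proposition 3.2}. {\it Let $[\cdot,\cdot]$ be a Lie bracket over a Novikov
algebra $(V,\circ)$. Suppose that $\ves\in V$ and $b\in\C$ satisfy
$u\circ\ves=bu$ for all $u\in V$. Set $D(u)=\ves\circ u$ and $\dlt(u)=[\ves,u]$.
Then $\dlt$ is a derivation of both operations, and
$$D[v,w]-[D(v),w]-[v,D(w)]=\dlt(v)\circ w-\dlt(w)\circ v.\eqno(3.2)$$
If $b\neq0$, then $\{\cdot,\cdot\}=[\cdot,\cdot]^{\dlt/b}$ is a Lie bracket over
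$(V,\circ)$, and both $\dlt$ and $D$ are derivations of it.}
\psp

{\it Proof}. The Jacobi identity says that $\dlt$ is a derivation of
$[\cdot,\cdot]$. Taking $w=\ves$ in (1.5) gives
$\dlt(u\circ v)=\dlt(u)\circ v+u\circ\dlt(v)$, and taking $u=\ves$ gives (3.2).
If $b\ne0$, Theorem 3.1 applies to $\dlt/b$. Since $\dlt(\ves)=0$, we have
$\{\ves,v\}=\dlt(v)-b^{-1}\dlt(v)\circ\ves=0$. So (3.2), applied to
$\{\cdot,\cdot\}$, shows that $D$ is a derivation of it. $\qquad\Box$

\section{Classification I}

In this section and the next, we fix $b\in\C$ and write $D=d+b$ and
$u\circ v=u\diamond_bv=uD(v)$ on $\A$. Proposition 3.2 applies with $\ves=1$.
For $\al\in\C$, the generalized eigenspace of $D$ with eigenvalue $\al+b$ is the
span $\A_\al$ of the $e_{\al,m}$. It is zero if $\al\notin\Delta$.
\psp

{\bf Lemma 4.1}. {\it The derivations $\dlt$ of $(\A,\circ)$ with $\dlt(1)=0$ are
the operators
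$$\dlt(e_{\al,m})=\vf(\al)e_{\al,m}+\kappa m\,e_{\al,m-1},\eqno(4.1)$$
where $\vf:\Delta\to\C$ is additive and $\kappa\in\C$.}
\psp

{\it Proof}. The operators (4.1) are derivations of the associative product that
commute with $D$, hence derivations of $\circ$.

Conversely, $\dlt$ commutes with $D$ because $D(u)=1\circ u$. So the subalgebra
$$\{a\in\A\mid\dlt(ua)=\dlt(u)a+u\dlt(a)\;\mbox{for all}\;u\in\A\}$$
of the associative algebra $\A$ contains $1$ and $D(\A)$. Now $D$ is surjective
unless $\G=\{0\}$ and $b\in\Delta$. In that case the only basis element missing
from $D(\A)$ is $e_{-b}$, which is $1$ if $b=0$ and is $e_be_{-2b}$ otherwise.
Thus $\dlt$ is a derivation of the associative product. Since it commutes with
$d$, it preserves $\ker(d-\al)=\C e_\al$, and $\dlt(t)'=0$ when $\G=\N$. This
gives $\dlt(e_\al)=\vf(\al)e_\al$ and $\dlt(t)=\kappa$. The Leibniz rule makes
$\vf$ additive and yields (4.1). $\qquad\Box$
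\psp

Suppose that $b\neq0$, and let $[\cdot,\cdot]$ be a Lie bracket over
$(\A,\circ)$. By Proposition 3.2 and Lemma 4.1,
$$[u,v]=\{u,v\}^{-\dlt/b}
=\{u,v\}+\frac1b\big(D(u)\dlt(v)-\dlt(u)D(v)\big).\eqno(4.2)$$
Here $\dlt$ has the form (4.1), and $\{\cdot,\cdot\}$ is a Lie bracket over
$(\A,\circ)$ having $\dlt$ and $D$ as derivations. The generalized eigenvalues of
a derivation add under multiplication, so
$$\{\A_\al,\A_\be\}\subset\A_{\al+\be+b}.\eqno(4.3)$$

{\bf Theorem 4.2}. {\it Let $b\notin\Delta$, and let $\G$ be $\{0\}$ or $\N$. The
Lie brackets over $(\A,\circ)$ are exactly
\begin{align*}
[e_{\al,m},e_{\be,n}]={}&\frac1b\big((\al+b)\vf(\be)-(\be+b)\vf(\al)\big)
e_{\al+\be,m+n}\\
&+\frac1b\Big(m\big(\vf(\be)-\kappa(\be+b)\big)
+n\big(\kappa(\al+b)-\vf(\al)\big)\Big)e_{\al+\be,m+n-1},\tag{4.4}
\end{align*}
where $\vf:\Delta\to\C$ is additive and $\kappa\in\C$.}
\psp

{\it Proof}. Since $b\notin\Delta$, (4.3) forces $\{\cdot,\cdot\}=0$. Then (4.2)
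is (4.4). Conversely, (4.4) is obtained by applying Theorem 3.1 to the zero
bracket and the derivation $-\dlt/b$. $\qquad\Box$

\section{Classification II}

In this section, $\G=\{0\}$ and $b\in\Delta$. For a skew-symmetric function
$\theta:\Delta\times\Delta\to\C$, put
$$\{e_\al,e_\be\}_\theta=\theta(\al,\be)e_{\al+\be+b},\qquad
K_\theta(\al,\be;\gm)=\theta(\al+\be,\gm)-\theta(\al,\gm)-\theta(\be,\gm).
\eqno(5.1)$$
Evaluate (1.5) and the Jacobi identity on $e_\gm,e_\al,e_\be$. This shows that
$\{\cdot,\cdot\}_\theta$ is a Lie bracket over $(\A,\circ)$ if and only if
$$(\al+b)K_\theta(\al,\gm;\be)=(\be+b)K_\theta(\be,\gm;\al),\eqno(5.2)$$
$$\sum_{\rm cyc}\theta(\al,\be)\,\theta(\al+\be+b,\gm)=0\eqno(5.3)$$
for all $\al,\be,\gm\in\Delta$. The sum is over the cyclic permutations of
$\al,\be,\gm$.
\psp

{\bf Theorem 5.1}. {\it Let $0\neq b\in\Delta$. The Lie brackets over
$(\A,\circ)$ are exactly
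$$[e_\al,e_\be]=\theta(\al,\be)e_{\al+\be+b}
+\frac1b\big((\al+b)\vf(\be)-(\be+b)\vf(\al)\big)e_{\al+\be},\eqno(5.4)$$
where $\vf:\Delta\to\C$ is additive, $\theta$ is a skew-symmetric solution of
(5.2) and (5.3), and $\theta=0$ if $\vf(b)\neq0$.}
\psp

{\it Proof}. By (4.3), the bracket $\{\cdot,\cdot\}$ in (4.2) is some
$\{\cdot,\cdot\}_\theta$, so (4.2) is (5.4). The operator (4.1) is a derivation
of $\{\cdot,\cdot\}_\theta$ if and only if $\vf(b)\theta=0$. This proves
necessity. Sufficiency is Theorem 3.1 for $\{\cdot,\cdot\}_\theta$ and
$-\dlt/b$. $\qquad\Box$
\psp

For $b=0$, skew-symmetry will be used through the identity
$$\sum_{\rm cyc}\theta(\al,\be)\big(\theta(\al,\gm)+\theta(\be,\gm)\big)=0,
\eqno(5.5)$$
whose six terms cancel in pairs.
\psp

{\bf Theorem 5.2}. {\it Let $b=0$. The Lie brackets over $(\A,\circ)$ are exactly
$$[e_\al,e_\be]=\big(\phi(\al,\be)+a(\be-\al)\big)e_{\al+\be},\eqno(5.6)$$
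where $a\in\C$, $\phi$ is skew-symmetric, and there is a symmetric function
$S_0:\Delta^3\to\C$ with
$$K_\phi(\al,\be;\gm)=\gm S_0(\al,\be,\gm),\qquad
\big(S_0(\al,\be,\gm)-a\big)\sum_{\rm cyc}\gm\,\phi(\al,\be)=0.\eqno(5.7)$$}

{\it Proof}. For any Lie bracket over $(\A,\circ)$, (3.2) and Lemma 4.1 give
$(d-\al-\be)[e_\al,e_\be]\in\C e_{\al+\be}$. As $d(e_\sigma)=\sigma e_\sigma$ for
all $\sigma\in\Delta$, the bracket is some $\{\cdot,\cdot\}_\theta$. So we only
have to rewrite (5.2) and (5.3).

Condition (5.2) is equivalent to the existence of a symmetric function $S$ with
$K_\theta(\al,\be;\gm)=\gm S(\al,\be,\gm)$. Such an $S$ clearly gives (5.2).
Conversely, set $S(0,0,0)=0$. On any other triple, choose a nonzero entry $\gm$
and set $S=K_\theta(\al,\be;\gm)/\gm$, where $\al,\be$ are the remaining entries.
By (5.2) and the symmetry of $K_\theta$ in its first two arguments, the choice is
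immaterial. The same two facts, together with $\theta(0,0)=0$, give
$K_\theta(\al,\be;0)=0$, as required.

By (5.5), condition (5.3) now becomes
$S(\al,\be,\gm)\sum_{\rm cyc}\gm\,\theta(\al,\be)=0$. Finally, for any $a\in\C$,
write $\theta(\al,\be)=\phi(\al,\be)+a(\be-\al)$ and $S=S_0-a$. Then
$K_\theta(\al,\be;\gm)=K_\phi(\al,\be;\gm)-a\gm$ and
$\sum_{\rm cyc}\gm(\be-\al)=0$, so the two conditions are (5.7). $\qquad\Box$
\psp

{\bf Remark 5.3}. The particular solutions listed in Theorems 4.1 and 4.3 of [X1]
follow at once. If $\theta$ is biadditive, then (5.2) holds, and (5.5) reduces
(5.3) to $\sum_{\rm cyc}\theta(\al,\be)\theta(b,\gm)=0$. This holds if
$\theta(b,\cdot)=0$. It also holds if
$\theta(\al,\be)=\vf_1(\al)\vf_2(\be)-\vf_1(\be)\vf_2(\al)$ with $\vf_1,\vf_2$
additive, since the sum is then a determinant with dependent rows. Likewise, a
biadditive $\phi$ satisfies (5.7) with $S_0=0$ if $a=0$, or if
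$\phi(\al,\be)=\al\vf_0(\be)-\be\vf_0(\al)$ with $\vf_0$ additive.

\section{Classification III}

Here $\G$ is $\{0\}$ or $\N$, and we determine the Novikov products on $\A$ whose
commutator is
$$[u,v]=uv'-u'v.\eqno(6.1)$$
The first lemma is a condition that is linear in the product once the commutator
is fixed. Identities of this kind were used by Burde and Dekimpe [BD].
\psp

{\bf Lemma 6.1}. {\it A Novikov product $\circ$ and its commutator satisfy
$$[w\circ u,v]+[u,w\circ v]=w\circ[u,v]+[u,v]\circ w.\eqno(6.2)$$}

{\it Proof}. By (1.6), the left side is $u\circ(w\circ v)-v\circ(w\circ u)$. By
(1.7) and (1.6),
$$u\circ(w\circ v)=w\circ(u\circ v)+(u\circ v)\circ w-(w\circ u)\circ v,$$
and the last term is symmetric in $u,v$. Interchange $u$ and $v$ and subtract.
$\qquad\Box$
\psp

The next lemma describes the $\frac12$-derivations of (6.1). For $\G=\{0\}$ it is
known (see [FKL] and [KK]); we include a proof for both cases.
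\psp

{\bf Lemma 6.2}. {\it Let $f$ be a linear operator on $\A$ such that
$$2f([u,v])=[f(u),v]+[u,f(v)]\eqno(6.3)$$
for the bracket (6.1). Then $f(u)=f(1)u$ for all $u\in\A$.}
\psp

{\it Proof}. Multiplication by an element of $\A$ satisfies (6.3). So we may
assume that $f(1)=0$, and we must show that $f=0$. Taking $u=1$ gives
$$f(v)'=2f(v').\eqno(6.4)$$

If $\G=\{0\}$, then (6.4) gives $f(e_\al)=c_\al e_{2\al}$ with $c_\al\in\C$. For
$\al\ne0$, taking $u=e_\al$ and $v=e_{-\al}$ in (6.3) yields
$0=-3\al(c_\al e_\al+c_{-\al}e_{-\al})$. Hence $f=0$.

If $\G=\N$, differentiate (6.3) and use (6.4). Since $d$ is a derivation of the
bracket, we get
$$4f([u',v]+[u,v'])=2[f(u'),v]+[f(u),v']+[u',f(v)]+2[u,f(v')].$$
Expanding the left side by (6.3) leaves $[u',f(v)]+[f(u),v']=0$. By (6.4),
$f(t)$ is a constant $c$, so $u=t$ gives $2f(v')=f(v)'=-cv''$. Since $d$ is
surjective, $f=-\frac c2d$. Evaluating at $t$ gives $c=-c/2$, and so $f=0$.
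$\qquad\Box$
\psp

{\bf Theorem 6.3}. {\it For $\G=\{0\}$ and for $\G=\N$, the Novikov products on
$\A_{\Delta,\G}$ with commutator (6.1) are exactly the products $\diamond_\xi$
with $\xi\in\A_{\Delta,\G}$.}
\psp

{\it Proof}. We saw after (1.9) that each $\diamond_\xi$ is such a product. Let
$\circ$ be another, and set $s(u,v)=u\circ v-u\diamond_0v$. The two products have
the same commutator, so $s$ is symmetric. Subtracting their identities (6.2)
shows that $f=s(w,\cdot)$ satisfies (6.3) for every $w$. By Lemma 6.2 and
symmetry,
$$s(w,v)=s(w,1)v=s(1,w)v=s(1,1)wv.$$
Thus $\circ=\diamond_\xi$ with $\xi=s(1,1)$. $\qquad\Box$
\vspace{1cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[BDK]}] B. Bakalov, A. D'Andrea and V. G. Kac, Theory of finite
pseudoalgebras, {\it Adv. Math.} {\bf 162} (2001), 1--140.

\item[{[BN]}] A. A. Balinskii and S. P. Novikov, Poisson brackets of hydrodynamic
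type, Frobenius algebras and Lie algebras, {\it Soviet Math. Dokl.} {\bf 32}
(1985), 228--231.

\item[{[BD]}] D. Burde and K. Dekimpe, Novikov structures on solvable Lie
algebras, {\it J. Geom. Phys.} {\bf 56} (2006), 1837--1855.

\item[{[FKL]}] B. L. M. Ferreira, I. Kaygorodov and V. Lopatkin,
$\frac12$-derivations of Lie algebras and transposed Poisson algebras,
arXiv:2010.00443.

\item[{[F]}] V. T. Filippov, On $\dlt$-derivations of Lie algebras,
{\it Siberian Math. J.} {\bf 39} (1998), 1218--1230.

\item[{[GD]}] I. M. Gel'fand and I. Ya. Dorfman, Hamiltonian operators and
algebraic structures related to them, {\it Funct. Anal. Appl.} {\bf 13} (1979),
248--262.

\item[{[H]}] Y. Hong, A class of Lie conformal superalgebras in higher
dimensions, arXiv:1407.8240.

\item[{[K]}] V. G. Kac, {\it Vertex Algebras for Beginners}, University Lecture
Series {\bf 10}, 2nd ed., AMS, Providence, RI, 1998.

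\item[{[KK]}] I. Kaygorodov and M. Khrypchenko, Transposed Poisson structures on
Witt type algebras, arXiv:2210.00217.

\item[{[OZ]}] J. M. Osborn and E. Zelmanov, Nonassociative algebras related to
Hamiltonian operators in the formal calculus of variations, {\it J. Pure Appl.
Algebra} {\bf 101} (1995), 335--352.

\item[{[X1]}] X. Xu, Quadratic conformal superalgebras, {\it J. Algebra}
{\bf 231} (2000), 1--38; arXiv:math/9911219.

\item[{[X2]}] X. Xu, Gel'fand-Dorfman bialgebras, arXiv:math/0008223.

\item[{[X3]}] X. Xu, Novikov-Poisson algebras, {\it J. Algebra} {\bf 190} (1997),
253--279.

\item[{[ZH]}] J. Zhou and Y. Hong, Quadratic Leibniz conformal algebras,
arXiv:1607.04936.

\end{description}
\end{document}
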